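\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist,anysize}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathcal{P}}
\newcommand\Q{\mathcal{Q}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\pdim{\mathsf{pdim}}
\DeclareMathOperator{\df}{\mathsf{def}}
\DeclareMathOperator{\med}{\mathsf{med}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\supp}{\mathsf{supp}}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Sharp bounds for the projectability of polytope skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dimensional ambiguity, projection of polytopes, deformed products,
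products of polygons, products of simplices, Borsuk--Ulam theorem}

\begin{document}

\begin{abstract}\noindent
We study the least dimension into which some realization of a product of
polygons and simplices can be projected without losing its $k$-skeleton. The
bounds we prove depend on the product only through three integer parameters,
and for every $k$ they determine this dimension for all but finitely many values
of the parameters. For products of polygons we determine it up to $1$ in the
remaining cases, and without exception for $k\le1$. This sharpens the
obstructions of R\"orig \& Sanyal and the constructions of Matschke, Pfeifle \&
Pilaud. The lower bounds come from the Borsuk--Ulam theorem. For the matching
projections we show that a large supply of polygon factors lets a linear
projection imitate a nonlinear odd map.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-skeleton of a polytope need not determine its dimension, a phenomenon
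that Gr\"unbaum \cite[Ch.~12]{Gr} called dimensional ambiguity. Neighborly
polytopes, neighborly cubical polytopes \cite{JZ}, and projected products of even
polygons \cite{Zi,SZ} all exhibit it for the same reason: they are shadows of
well-chosen realizations of a simple polytope. For a combinatorial type $\P$ of
dimension $d$, let $\pdim_k\P$ be the least $e$ such that some realization of
$\P$ has a projection to $\R^e$ that strictly preserves the $k$-skeleton. No
dimension can be saved if $k\ge\lfloor d/2\rfloor$, so we assume throughout that
\[
   0\ \le\ k\ \le\ \tfrac d2-1 .
\]
In this range the Van Kampen--Flores theorem gives $\pdim_k\P\ge2k+2$; see
\cite[Sect.~2.1]{RS}.

Extending a method of Sanyal \cite{Sa}, R\"orig and Sanyal \cite{RS} found better
lower bounds for products of polygons and for products of simplices. Matschke,
Pfeifle, and Pilaud \cite{MPP} independently treated products of simplices and
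gave constructions for products of simple polytopes. Our aim is to close the gap
between obstructions and constructions.

Let $\P$ be a product of polygons and simplices. Segments and even polygons are
the \emph{bipartite} factors. The other factors are odd polygons, triangles
included, and \emph{large} simplices $\Delta_n$ with $n\ge3$. Let $q$ be the
number of non-bipartite factors, $a$ the total dimension of the bipartite
factors, and $b$ the sum of $n-2$ over the large simplices. Thus $d=2q+a+b$. The
following condition decides the last unit in the answer:
\begin{equation}\tag{$*$}\label{star}
   d\text{ is even, and either } a>b, \text{ or } a=b \text{ and } k-a
   \text{ is odd.}
\end{equation}
Our main result, Theorem~\ref{thm:main}, provides a number $q_0(k)$, depending
only on $k$, for which
\[
\pdim_k\P=
\begin{cases}
 \max\{q,1\}+2k+1 & \text{if } a+b>2k,\\
 d/2+k & \text{if } a+b\le2k,\ q\ge q_0(k), \text{ and \eqref{star} holds},\\
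 \lfloor d/2\rfloor+k+1 & \text{if } a+b\le2k,\ q\ge q_0(k),
      \text{ and \eqref{star} fails}.
\end{cases}
\]
For the two families of products considered in \cite{RS} we can say more.

\begin{asparaenum}
\item[\it Products of polygons.]
For $r_e$ even and $r_o$ odd polygons, with $r=r_e+r_o$, the lower bound of
\cite[Sect.~3]{RS} is
\[
  r+1+\lfloor k/2\rfloor+\min\{0,\lceil k/2\rceil-r_e\}.
\]
The value for $r_o=0$ is $2k+2$ by \cite{SZ}, so let $r_o\ge1$. For $k<r_e$ the
displayed bound equals $r_o+k+1$, and we show that the truth is $r_o+2k+1$. For
$k\ge r_e$ the truth is always $r+k$ or $r+k+1$ (Theorem~\ref{thm:polygons}). In
particular:

\noindent
\emph{For a product of $r$ odd polygons, $\pdim_k=r+k+1$ if $k$ is even, and
$\pdim_k=r+k$ if $k$ is odd and $r$ is large.}

\noindent
Some assumption on $r$ is needed here. The graph of a product of three odd
polygons requires dimension $5$, and dimension $5$ still suffices for four of
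them. Theorem~\ref{thm:graphs} gives the complete answer for graphs.

\item[\it Products of simplices.]
For $\Delta_{n_1}\times\dots\times\Delta_{n_r}$ with all $n_i\ge2$, it is shown in
\cite{MPP} that $\pdim_k\le r+2k+1$, with equality for
$k\le\sum_i\lfloor\frac{n_i-2}2\rfloor$; for equal factors the lower bound is also
in \cite{RS}. Both papers give lower bounds for larger $k$ as well. These are in
general not met by the constructions of \cite{MPP}, and neither are the bounds
for products involving segments. With many segments, for instance, \cite{MPP}
gives $q+2k+1\le\pdim_k\le2q+2k+2$. For each $k$, our formula settles all but
finitely many products of simplices. We also extend the range of the equality
above to $2k\le\sum_i(n_i-2)$.
\end{asparaenum}

We do not determine $\pdim_k$ in all cases with $a+b\le2k$ and $q<q_0(k)$, and we
give no explicit value of $q_0(k)$. The wedge products of \cite{RS} are not
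treated here.

\section{Depth, obstructions, and constructions}\label{sec:frame}

This section sets up the tools for both families. We express the preservation of
a skeleton as a condition on sign vectors, derive the lower bounds from it, and
then turn to ways of satisfying it.

\subsection{Projections and depth}

Let $\P$ be a simple $d$-type with facets indexed by $[m]$, and let $I(F)$ be the
set of facets containing the face $F$. A realization is written as
$P=\{y\in\R^d:Ay\le\beta\}$, with one row $A_i$ per facet. A face $F$ is
\emph{strictly preserved} by a linear surjection $\pi:\R^d\to\R^e$ if $\pi(F)$ is
a face of $\pi(P)$ that is combinatorially equivalent to $F$ and whose preimage in
$P$ is $F$. By the Projection Lemma \cite[Lem.~2.5]{SZ}, this happens if and only
if the restrictions to $\ker\pi$ of the rows $A_i$, $i\in I(F)$, positively span
the dual space of $\ker\pi$.

\begin{dfn}
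The \emph{depth} and the \emph{defect} of $x\in\R^m$ are
\[
  f(x)=\min_{v\text{ vertex of }\P}\#\{i\in I(v):x_i>0\},\qquad
  \df(x)=d-f(x)-f(-x)\ \ge\ 0 .
\]
\end{dfn}

Depth is lower semicontinuous and depends only on the signs of the entries. For
a product, $x$ splits into one block per factor, and depth and defect are the
sums of their values on the blocks. For a simplex, $f(x)$ is one less than the
number of positive entries, or $0$ if there are none. For a polygon we list the
entries in cyclic order. Then $f(x)=2$ if and only if all entries are positive,
and $f(x)\ge1$ if and only if any two consecutive entries include a positive one.

\begin{lem}\label{lem:crit}
The projection $\pi$ strictly preserves the $k$-skeleton of $P$ if and only if
$f(Au)>k$ for all nonzero $u\in\ker\pi$. In this case $\df(Au)\le d-2k-2$ for all
such $u$.
\end{lem}
\begin{proof}
A face $F$ is strictly preserved if and only if for every nonzero $u\in\ker\pi$
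there is $i\in I(F)$ with $A_iu>0$. The sets $I(F)$ with $0\le\dim F\le k$ are
obtained from the sets $I(v)$ by deleting at most $k$ elements in all possible
ways.
\end{proof}

\subsection{Obstructions}

Consider a single factor of dimension $n$. For $x$ with $\df(x)<n$, let
$\sigma(x)$ be the sign of $f(x)-f(-x)$ if this number is nonzero, and the sign
of the first nonzero entry of $x$ otherwise. Then $\sigma(-x)=-\sigma(x)$. The
\emph{strata} of the factor are the sets
\[
\begin{array}{ll}
 \{\df=0\},\ \dots,\ \{\df=n-1\} & \text{if it is bipartite},\\
 \{\df\le1\},\ \{\df=2\},\ \dots,\ \{\df=n-1\} & \text{otherwise}.
\end{array}
\]
There are $n$ strata in the first case and $n-1$ in the second. For a
non-bipartite factor, defect $0$ means that all entries are positive or all are
negative.

\begin{lem}\label{lem:strata}
The function $\sigma$ is locally constant on each stratum.
\end{lem}
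\begin{proof}
On $\{\df=i\}$ with $i<n$, the functions $f(x)$ and $f(-x)$ are lower
semicontinuous with constant sum, hence locally constant. Where they are equal,
they are positive. For a simplex they then determine the numbers of positive and
of negative entries, and for a polygon they force the signs to alternate. In
both cases the sign vector is locally constant there. So $\sigma$ is locally
constant on $\{\df=i\}$.

For a non-bipartite factor, $\{\df=0\}$ consists of two open orthants. A point of
defect $1$ in the closure of the positive orthant has $f(-x)=0<n-1=f(x)$, so
$\sigma=1$ there, as in the orthant itself. This settles the stratum
$\{\df\le1\}$.
\end{proof}

As in the constraint method of \cite{BFZ}, we turn sets into test functions by
taking distances. Split a stratum $X$ into $X^+$ and $X^-$ according to
$\sigma$. Its \emph{test function} $\dist(x,X^-)-\dist(x,X^+)$ is continuous and
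odd, and by Lemma~\ref{lem:strata} it has sign $\sigma$ on $X$. If the first
$i\ge1$ test functions of a factor vanish at $x$, then $\df(x)\ge i$ for a
bipartite factor and $\df(x)\ge i+1$ otherwise.

\begin{prop}\label{prop:lower}
Every product $\P$ of polygons and simplices satisfies
\[
   \pdim_k\P\ \ge\ \min\{\,q+2k+1,\ \lceil d/2\rceil+k\,\}.
\]
The minimum is $q+2k+1$ if $a+b>2k$, and it is $\lceil d/2\rceil+k$ otherwise.
\end{prop}
\begin{proof}
Let $\pi$ preserve the $k$-skeleton and let $c=d-e$; we may assume $c\ge1$. The
factors have $d-q$ test functions in total. Choose $l=\min\{c-1,d-q\}$ of them,
taking an initial segment from each factor and involving $\min\{l,q\}$
non-bipartite factors. Evaluate them on the blocks of $Au$. By the Borsuk--Ulam
theorem they have a common zero $u$ on the unit sphere of $\ker\pi$, whence
\[
   l+\min\{l,q\}\ \le\ \df(Au)\ \le\ d-2k-2 .
\]
Since $d-q\ge q$, this excludes $l=d-q$. So $l=c-1$, and either
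$c-1+q\le d-2k-2$ or $2(c-1)\le d-2k-2$. These are the two asserted bounds. The
last claim follows from $d=2q+a+b$.
\end{proof}

For products of simplices this bound overlaps with those obtained from Kneser
colorings in \cite[Sect.~4]{MPP}, and we claim no novelty for that part of it.
The next argument detects one further unit.

\begin{lem}\label{lem:equality}
Suppose that $a+b\le2k$ and $\pdim_k\P=d/2+k$, and put $c=d/2-k$, so that
$1\le c\le q$. Let $J$ be any set of $c-1$ non-bipartite factors, let $b_J$ be
their contribution to $b$, and let $J'$ be the set of remaining non-bipartite
factors, of dimensions $n_j$. Then there are signs $\sigma_j=\pm1$ with
\[
    b_J+\Big|\sum_{j\in J'}\sigma_jn_j\Big|\ \le\ a .
\]
\end{lem}
\begin{proof}
Let $S$ be the unit sphere in the $c$-dimensional kernel of an optimal
projection, and let $x_j(u)$ be the blocks of $Au$. On $S$ the total defect is at
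most $2c-2$. The set
\[
   Y=\Big\{u\in S:\sum_{j\in J}\df(x_j(u))\ge2c-3\Big\}
\]
is closed and symmetric. On $Y$ each factor in $J'$ has defect at most $1$, so
$\sigma_j(u)=\sigma(x_j(u))$ is locally constant there. Fix $j_0\in J'$. For
$u\in Y$ put $\omega(u)=-\sign\sum_{J'}\sigma_j(u)n_j$ if this sum is nonzero, and
$\omega(u)=\sigma_{j_0}(u)$ otherwise. Extend $\omega$ by Tietze's theorem and
take the odd part. This gives a continuous odd function $\omega:S\to[-1,1]$ with
values $\pm1$ on $Y$.

Write $J=\{1,\dots,c-1\}$. For $t\in[0,1]$ let $\lambda_j(t)$ be the point of
$[0,1]$ nearest to $(c-1)t-j+1$. Then $\lambda_j(0)=0$ and $\lambda_j(1)=1$, and
for each $t$ at most one $\lambda_j(t)$ lies in $(0,1)$. Let $\psi_j$ be the
first test function of the $j$-th factor, and let $x_{[2]}$ denote the second
largest entry of $x$. Define
\[
 \theta_j(x,t)=\begin{cases}
   \psi_j(x) & \text{for an odd polygon},\\
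   (1-\lambda_j(t))\,\psi_j(x)+\lambda_j(t)\,x_{[2]} & \text{for a large simplex},
 \end{cases}
\]
and extend continuously to $t\in[-1,1]$ by $\theta_j(x,-t)=-\theta_j(-x,t)$. Both
$\psi_j$ and $x_{[2]}$ have sign $\sigma$ on $\{\df=0\}$, so a zero of
$\theta_j(\cdot,t)$ has defect at least $1$. If $x_{[2]}=0$ for a simplex
$\Delta_n$, then $f(x)=0$ and $f(-x)\le n-2$. Hence a zero has defect at least
$2$ when $\lambda_j(|t|)\in\{0,1\}$, and it has depth $0$ when $t=1$.

The map $u\mapsto(\theta_j(x_j(u),\omega(u)))_{j\in J}$ is continuous and odd, so
it has a zero $u\in S$. By the above, $u\in Y$. Replacing $u$ by $-u$ if
necessary, we have $\omega(u)=1$. Now all factors in $J$ have depth $0$ and defect
at least $2$. All other factors therefore have defect $0$, and $j\in J'$ has
depth $(1+\sigma_j)n_j/2$. We have $\sum_{J'}n_j=2k+2-a-b_J$ and
$\sum_{J'}\sigma_jn_j\le0$, so
\[
  k+1\ \le\ f(Au)\ \le\ a+\tfrac12\Big(2k+2-a-b_J-
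     \Big|\sum_{j\in J'}\sigma_jn_j\Big|\Big).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lower}
Suppose that $a+b\le2k$ and that \eqref{star} fails. If $a=0$, or $b=0$, or
$q\ge2k+1$, then $\pdim_k\P\ge\lfloor d/2\rfloor+k+1$.
\end{cor}
\begin{proof}
Otherwise Proposition~\ref{prop:lower} shows that $d$ is even and
$\pdim_k\P=d/2+k$. In Lemma~\ref{lem:equality} we have $|J'|=k+1-(a+b)/2$. There
are at least $q-b$ odd polygons. If $b=0$ or $q\ge2k+1$, then $q-b\ge|J'|$, so we
can let $J'$ consist of odd polygons. The lemma then gives $b\le a$, and $|J'|$
must be even if $a=b$. This is \eqref{star}, a contradiction.

It remains to consider $a=0<b$. The Van Kampen--Flores theorem excludes $c=1$. So
we can put a large simplex into $J$, and the lemma gives the contradiction
$0<b_J\le0$.
\end{proof}

\subsection{Admissible diagrams}

It is convenient to construct the sign vectors first and the polytope afterwards.

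\begin{dfn}
A \emph{diagram} for a simple $d$-type $\P$ with $m$ facets is a linear map
$G:U\to\R^m$ on a finite-dimensional space $U$. It is \emph{realizable} if
$G=A\iota$ for the matrix $A$ of a realization and some linear map
$\iota:U\to\R^d$. It is \emph{admissible} if it is a limit of realizable diagrams.
\end{dfn}

Admissibility is preserved by precomposition with linear maps and by multiplying
entries with nonnegative constants. A diagram for a simplex is realizable if its
entries sum to zero.

\begin{lem}\label{lem:upper}
If an admissible diagram satisfies $f(Gu)>k$ for all nonzero $u\in U$, then
$\pdim_k\P\le d-\dim U$.
\end{lem}
\begin{proof}
By semicontinuity and the compactness of the unit sphere, the depth condition is
open in $G$. So it holds for some realizable diagram $A\iota$, and it forces
$\iota$ to be injective. Project along $\iota(U)$ and apply Lemma~\ref{lem:crit}.
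\end{proof}

The first part of the next lemma is the deformed product construction of
\cite{AZ,SZ} in this language.

\begin{lem}\label{lem:rules}
\begin{compactenum}[\rm(i)]
\item Let $G$ and $H$ be admissible diagrams on $U$ for simple types $\P$ and
$\Q$. Let $T$ be any diagram on $U$ for $\Q$ such that $(G,T)$ has rank at most
$\dim\P$. Then $(G,T+H)$ is admissible for $\P\times\Q$.
\item Take an admissible diagram for a product with an $n$-gon factor, and repeat
one entry of that block next to itself. The result is admissible for the product
in which the $n$-gon is replaced by an $(n+1)$-gon.
\end{compactenum}
\end{lem}
\begin{proof}
(i) Both $G$ and $T$ factor through $U'=U/(\ker G\cap\ker T)$, and
$\dim U'\le\dim\P$. So we can approximate $G$ by $A\iota$, where $\iota$ factors
through an injective map on $U'$. Then $T=C\iota$ for some matrix $C$. Approximate
$H$ by a realizable diagram $B\iota'$. With a suitable right-hand side,
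$\left(\begin{smallmatrix}A&0\\C&B\end{smallmatrix}\right)$ is the matrix of a
realization of $\P\times\Q$, whatever $C$ is \cite[Sect.~2.4]{SZ}. Compose it with
$(\iota,\iota')$.

(ii) It suffices to treat realizable diagrams. Let $i$ and $i+1$ be consecutive
facets of the polygon factor. Truncate their intersection slightly by a hyperplane
with normal $A_i+\eta A_{i+1}$, where $\eta>0$. This realizes the new type. Now let
$\eta\to0$.
\end{proof}

For $y\in\R^N$ let $\rho(y)$ be the number of maximal runs of positive entries
after the zeros have been deleted. It is subadditive under concatenation. For
nodes $z_1<\dots<z_N$ and $D\le N$ put
\[
   M_D=\Big\{y\in\R^N:\ \sum_iy_iz_i^{\,j}=0\ \text{ for } 0\le j<D\Big\}.
\]
This is the space of affine dependencies of a cyclic point configuration. It has
codimension $D$, and each of its nonzero vectors has a subsequence of $D+1$ nonzero
entries with alternating signs.

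\begin{prop}\label{prop:upper}
Every product $\P$ of polygons and simplices satisfies
$\pdim_k\P\le\max\{q,1\}+2k+1$.
\end{prop}
\begin{proof}
Order the factors so that the first one is non-bipartite if $q\ge1$. We give each
factor its own list of variables $y$ and a block of depth at least $\rho(y)$.

A simplex $\Delta_n$ with $n\ge2$ gets $n-1$ variables and the $n+1$ entries
$y_i-2y_{i-1}+y_{i-2}$, where $y$ is padded with zeros. The entries sum to zero.
Taking differences of a padded sequence turns an alternating subsequence that
starts with a positive entry into one that is longer by one and starts in the same
way. If $\rho(y)\ge1$, the block thus has such a subsequence of length
$2\rho(y)+1$, and its depth is at least $\rho(y)$.

An odd polygon other than a triangle gets one variable and the block
$(y,\dots,y,-y)$. This block is admissible for every polygon, by the case of the
triangle and Lemma~\ref{lem:rules}(ii). If the first factor is an even polygon, it
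is treated in the same way. If it is a segment, it gets no variable and the zero
block. All blocks so far are attached by Lemma~\ref{lem:rules}(i) with $T=0$.

Any other segment gets the block $T=(y,y)$. Any other even polygon gets
$(y,y',\dots,y,y')=T+H$, where $H=(y,0,\dots,y,0)$ is admissible because it is a
rescaling of $(y,\dots,y,-y)$. In both cases $T$ involves one variable, and the
preceding factors use fewer variables than their total dimension. So
Lemma~\ref{lem:rules}(i) applies again.

We obtain an admissible diagram on $\R^N$, with $N=d-\max\{q,1\}$, of depth at
least $\rho$. If $N\le2k+1$ there is nothing to prove. Otherwise restrict it to
$M_{2k+1}$, whose nonzero vectors have $\rho\ge k+1$, and apply
Lemma~\ref{lem:upper}.
\end{proof}

In a deformed product each factor depends only on earlier ones. We also need
realizations in which the dependence runs around a cycle.

\begin{lem}\label{lem:cycle}
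For $s\ge2$ there is $\eps>0$ such that, for any product of $s$ polygons, the
\emph{cyclic diagram} on $\R^s$ with blocks
\[
   (\eps u_j-u_{j+1},\ \eps u_j,\ \dots,\ \eps u_j,\ \eps u_j+u_{j+1}),
   \qquad j\in\Z/s\Z,
\]
is admissible. The $j$-th block has depth $0$ if $u_j\le0$, depth $2$ if
$\eps u_j>|u_{j+1}|$, and depth $1$ otherwise.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rules}(ii) we may assume that all factors are triangles. For
$\eps=0$ each block sums to zero, so the diagram is $A\iota$ for an orthogonal
product, and $\iota$ is injective. For general $\eps$ it is therefore
$(A+\eps E)\iota$ with a fixed matrix $E$. A small perturbation of the facets of a
simple polytope does not change its type. The depths can be read off from the
blocks.
\end{proof}

\subsection{Linearizing odd maps}

Call a map $\phi$ between vector spaces \emph{homogeneous} if it is continuous and
$\phi(\lambda x)=\lambda\phi(x)$ for all $\lambda\in\R$. Such maps correspond to
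continuous odd maps on the unit sphere. We keep $k$ fixed.

\begin{dfn}
Let $G:V\to\R^m$ be a diagram, not necessarily admissible, and let $\gamma\ge0$ be
an integer. A \emph{certificate of loss $\gamma$} for $G$ is a homogeneous map
$\phi:V\to\R^n$, for any $n$, such that
\[
   \phi(x)\ne0\quad\text{and}\quad 2\rho(\phi(x))\le f(Gx)+\gamma
   \qquad\text{whenever } x\ne0 \text{ and } f(Gx)\le k .
\]
Its \emph{gain} is $\dim V-\gamma$.
\end{dfn}

Concatenating certificates gives a certificate for the direct sum of the diagrams.
Losses and gains add up.

\begin{lem}\label{lem:cyclecert}
For odd $s\ge\max\{3,2k+1\}$ the cyclic diagram has a certificate of loss $0$.
\end{lem}
\begin{proof}
Let $\phi_0(u)$ be the median of $u_1,\dots,u_s$, and let
$\phi_j(u)=\sign(u_j)\,(\eps|u_j|-|u_{j+1}|)_+$ for $1\le j\le s$, where
$t_+=\max\{t,0\}$. Suppose that $u\ne0$ has depth at most $k$. At most $k$ of the
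$u_j$ are positive, so $\phi_0\le0$. Each $j$ with $\phi_j>0$ contributes $2$ to
the depth. This proves the inequality. If $\phi_0=0$, then some entry of $u$
vanishes. So there is $j$ with $u_j\ne0=u_{j+1}$, and $\phi_j\ne0$.
\end{proof}

A block for a triangle has positive depth exactly when the median of its three
entries is positive. The median is not linear, and this is what we exploit. Since
$\med=\mathrm{sum}-\max-\min$, the next lemma is essentially the odd part of
Schneider's theorem that generalized triangle bodies are dense among convex bodies
(see \cite{Al}). We give a direct proof by the usual argument for ridge functions.

\begin{lem}\label{lem:dense}
Every homogeneous function $F:\R^n\to\R$ is a uniform limit, on the unit sphere, of
finite sums of functions $\med(Tx)$ with $T:\R^n\to\R^3$ linear.
\end{lem}
\begin{proof}
These limits form a closed linear space $\mathcal M$. For a bounded continuous
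function $g$ on $\R^{n-1}$ put $F_g(x_1,x')=x_1\,g(x'/x_1)$, with value $0$ for
$x_1=0$. If a uniformly bounded sequence $g_\nu$ converges to $g$ locally
uniformly, then $F_{g_\nu}\to F_g$ uniformly on the sphere. So the linear space
$\{g:F_g\in\mathcal M\}$ is closed under such limits.

This space contains $g=\med(\alpha,\ell,\alpha')$ for every linear form $\ell$ and
all constants $\alpha,\alpha'$, because then
$F_g=\med(\alpha x_1,\ell(x'),\alpha'x_1)$. It therefore contains $h\circ\ell$ for
every bounded continuous piecewise linear $h$ with finitely many pieces, hence
$\cos\ell$ and $\sin\ell$, and hence all continuous functions that are periodic with
respect to a multiple of $\Z^{n-1}$. Letting the period grow, we obtain all
continuous functions of compact support. Thus $\mathcal M$ contains every $F$ that
vanishes on the sphere near $\{x_1=0\}$. The same holds for the other coordinates,
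and an even partition of unity finishes the proof.
\end{proof}

\begin{lem}\label{lem:linear}
Let $G:V\to\R^m$ have a certificate of loss $\gamma$, where $D=k+\gamma$ is odd.
For all large $N$ there are a subspace $M\subseteq\R^N$ of codimension $D$ and
linear maps $T_1,\dots,T_N:V\to\R^3$ such that
\begin{equation}\label{eq:total}
    f(Gx)+\sum_{i=1}^Nf(t_i\one-T_ix)\ >\ k
    \qquad\text{for all nonzero }(x,t)\in V\oplus M .
\end{equation}
Here $\one=(1,1,1)$, and the depths in the sum are those of a triangle.
\end{lem}
\begin{proof}
Give $\R^D$ and $\R^3$ the maximum norm, and put
\[
   v(z)=(1,z,\dots,z^{D-1}),\qquad \Phi(x)=\sum_{j=1}^n\phi_j(x)\,v(-j).
\]
Let $K$ be the compact set of unit vectors $x$ with $f(Gx)\le k$.

\emph{Step 1.} There is $\delta>0$ such that for $x\in K$, any finite family of
nodes $z_i\in[0,1]$, and any real numbers $\mu_i$,
\begin{equation}\label{eq:margin}
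   f(Gx)+2\,\#\{i:\mu_i>0\}\le k\quad\Longrightarrow\quad
   \Big\|\Phi(x)+\sum_i\mu_iv(z_i)\Big\|\ge\delta .
\end{equation}
To see this, form a polynomial $p(z)$ as a product of quadratic factors. Take
$(z-z_i)^2$ for each $i$ with $\mu_i>0$. Take $(z+j-\frac12)(z+j'+\frac12)$ for
each positive run of $\phi(x)$, where $j$ and $j'$ are its first and last index.
The degree of $p$ is even and at most $k+\gamma=D$, so it is less than $D$. By
construction $\mu_ip(z_i)\le0$, $\phi_j(x)p(-j)\le0$, and $|p(-j)|\ge2^{-D}$. The
scalar product of the coefficient vector of $p$ with $\Phi(x)+\sum\mu_iv(z_i)$ is
therefore at most $-2^{-D}\|\phi(x)\|_1$. The coefficient vector has $1$-norm at
most $(n+2)^D$, and $\|\phi\|_1$ is bounded away from zero on $K$. This proves
\eqref{eq:margin}.

\emph{Step 2.} Fix $\eta>0$ with $2k\eta<\delta/2$. Express $\Phi$ in a basis of
$\R^D$ consisting of vectors $v(z)$ with $z\in(0,1)$, and apply
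Lemma~\ref{lem:dense} to the coordinates. This approximates $\Phi$ within
$\delta/4$ by a finite sum of terms $\med(Tx)v(z)$. Replace each term by $L$ copies
of $\med(Tx/L)v(z)$ with $L$ large, move the nodes slightly to make them distinct,
and add any number of terms with $T=0$. For all large $N$ we obtain nodes
$z_1<\dots<z_N$ in $[0,1]$ and maps $T_i$ such that all unit vectors $x$ satisfy
\begin{equation}\label{eq:approx}
   \|T_ix\|\le\eta\qquad\text{and}\qquad
   \Big\|\Phi(x)-\sum_i\med(T_ix)\,v(z_i)\Big\|\le\delta/2 .
\end{equation}
Let $M=M_D=\{t:\sum t_iv(z_i)=0\}$.

\emph{Step 3.} If $x=0$ and $t\in M$ is nonzero, then $t$ has at least $(D+1)/2$
positive entries, and the left side of \eqref{eq:total} is at least $D+1>k$. So if
\eqref{eq:total} fails, we may scale to have $x\in K$. Let
$\mu_i=t_i-\med(T_ix)$ be the median of the $i$-th block. By \eqref{eq:approx},
$\|\Phi(x)+\sum\mu_iv(z_i)\|\le\delta/2$.

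A block with $\mu_i>0$ has depth at least $1$, so there are at most $k$ of them. A
block with $\mu_i>2\eta$ has only positive entries and thus has depth $2$. Replace
all $\mu_i\in(0,2\eta]$ by $0$. The hypothesis of \eqref{eq:margin} then holds,
while the norm is at most $\delta/2+2k\eta<\delta$. This is a contradiction.
\end{proof}

To pass from triangles to polygons we assign entries according to a coloring of
the facets, a device taken from \cite{SZ,MPP}.

\begin{prop}\label{prop:assemble}
Let $\Q$ be a simple type, possibly a point. Suppose that some diagram
$G:V\to\R^m$ for $\Q$ has a certificate of loss $\gamma$ and gain $h$, with
$k+\gamma$ odd. If $\P$ is the product of $\Q$ with $r'$ polygons and $r'$ is large
enough, then
\[
    \pdim_k\P\ \le\ \dim\Q+r'+k-h .
\]
The threshold for $r'$ depends only on $k$, $\gamma$, and the function $f\circ G$.
\end{prop}
\begin{proof}
Fix an odd $s\ge\max\{2k+1,\dim V+2\}$ and write $r'=s+N$. Give $s$ of the polygons
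the cyclic diagram. By Lemma~\ref{lem:cyclecert}, its direct sum with $G$ is a
diagram on $V'=\R^s\oplus V$ with a certificate of loss $\gamma$. Apply
Lemma~\ref{lem:linear} to this sum. The size of $N$ that it requires depends only
on the stated data.

Color the edges of the $i$-th remaining polygon properly with at most three colors,
and give each edge the corresponding entry of $t_i\one-T_ix$, where $x\in V'$.
This block has at least the depth of the triangle block.

The resulting diagram on $V'\oplus\R^N$ is admissible. Indeed, start with the
cyclic diagram, and attach the $N$ polygons and then $\Q$ by
Lemma~\ref{lem:rules}(i) with $H=0$. When the $i$-th polygon is attached, the rank
is at most $s+\dim V+i\le2s+2(i-1)$. When $\Q$ is attached, it is at most $2s+2N$.
Restrict to $V'\oplus M$, which has dimension $r'+h-k$, and apply
Lemma~\ref{lem:upper}.
\end{proof}

\section{Products of polygons}\label{sec:polygons}

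Let $\P$ be a product of $r_e$ even and $r_o$ odd polygons, and let $r=r_e+r_o$.
Here $q=r_o$, $a=2r_e$, and $b=0$. We begin with an upper bound that needs no
assumption on the number of factors.

\begin{lem}\label{lem:polyupper}
For $0\le k<r$ we have $\pdim_k\P\le r+k+1$.
\end{lem}
\begin{proof}
Give the first polygon the block $(y_1,\dots,y_1,-y_1)$, and give the $j$-th the
block $(y_j,\dots,y_j)$ for $j\ge2$. This diagram is admissible by
Lemma~\ref{lem:rules}(i), since $j\le2(j-1)$. A positive $y_j$ contributes $2$ to
the depth if $j\ge2$, and $1$ if $j=1$.

A nonzero $y\in M_{k+1}$ has an alternating subsequence of length $k+2$. If it
starts with a negative entry, the depth is at least
$2\lfloor\frac{k+2}2\rfloor$. Otherwise it is at least
$2\lceil\frac{k+2}2\rceil-1$. Both numbers exceed $k$, and
$\dim M_{k+1}=r-k-1$.
\end{proof}

\begin{thm}\label{thm:polygons}
Let $0\le k<r$.
\begin{compactenum}[\rm(i)]
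\item If $k<r_e$, then $\pdim_k\P=\max\{r_o,1\}+2k+1$.
\item If $r_e=0$ and $k$ is even, then $\pdim_k\P=r+k+1$.
\item In all other cases $r+k\le\pdim_k\P\le r+k+1$, and $\pdim_k\P=r+k$ once $r_o$
exceeds a bound that depends only on $k$.
\end{compactenum}
\end{thm}
\begin{proof}
Part (i) follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}, together
with the Van Kampen--Flores theorem if $r_o=0$. Part (ii) follows from
Corollary~\ref{cor:lower} and Lemma~\ref{lem:polyupper}. The inequalities in (iii)
are Proposition~\ref{prop:lower} and Lemma~\ref{lem:polyupper}.

For an even polygon, the identity is a certificate of loss $0$ for the diagram
$(y,\dots,y)$ on $\R$. It is a certificate of loss $1$ for the diagram
$(y,y',\dots,y,y')$ on $\R^2$. Both have gain $1$. So the product $\Q$ of the even
polygons has a diagram with a certificate of gain $r_e$ and loss $0$, and if
$r_e\ge1$ it also has one of gain $r_e$ and loss $1$. In case (iii) one of these
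makes $k+\gamma$ odd. For large $r_o$, Proposition~\ref{prop:assemble} gives
$\pdim_k\P\le2r_e+r_o+k-r_e=r+k$. The threshold depends only on $k$ and $r_e$, and
$r_e\le k$.
\end{proof}

The larger value in (iii) does occur, for instance when $k=r-1$ by the Van
Kampen--Flores theorem. Parts (i) and (ii) cover $k=0$. For $k=1$ we can list all
the exceptions.

\begin{thm}\label{thm:graphs}
Let $r\ge2$ and $r_e\le1$. Then $\pdim_1\P=r+2$ if $(r_e,r_o)$ is $(0,2)$, $(1,1)$,
or $(0,3)$, and $\pdim_1\P=r+1$ otherwise.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:polygons} we only have to decide whether $r+1$ is attained. For
$r=2$ it is not, by the Van Kampen--Flores theorem.

\emph{The construction.} Outside the three listed cases, some factor has a proper
edge coloring with colors $1,\dots,\chi$, where $\chi\le s=r-1$. Give the other $s$
factors the cyclic diagram. Give the edges of color $i$ the entry $-\ell_i(u)$,
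where
\[
    \ell_i(u)=\sum_{\nu=0}^{s-1}(2/\eps)^\nu\,u_{i+\nu} .
\]
The forms $\ell_i$ rank the variables like the voters in Condorcet's paradox. The
diagram is admissible by Lemma~\ref{lem:rules}(i), and we claim that every $u\ne0$
has depth at least $2$.

This is clear if two entries of $u$ are positive. If none is, then all
$\ell_i(u)<0$ and the last block has depth $2$. Suppose that $u_j$ is the only
positive entry. Either the $j$-th block has depth $2$, or it has depth $1$ and
$u_{j+1}\le-\eps u_j$. In the second case $\ell_i(u)<0$ for all
$i\not\equiv j+1\pmod s$, so the last block has depth at least $1$.
Lemma~\ref{lem:upper} now gives $\pdim_1\P\le2r-s=r+1$.

\emph{Three odd polygons.} Suppose that a projection to $\R^4$ preserves the graph
of a realization $P$. Its kernel is a plane whose nonzero vectors have defect at
most $2$. For $j\in\Z/3\Z$, the test function of the $j$-th factor vanishes at some
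$u_j\ne0$ in this plane. The $j$-th block of $Au_j$ has defect $2$, so the other
two blocks have defect $0$. Since $f(\pm Au_j)\ge2$, one of them is positive and
the other is negative. Choose the sign of $u_j$ so that block $j+1$ is the positive
one.

Some convex combination of the rows of $A$ belonging to factor $j$ vanishes at
$u_j$. It is positive at $u_{j-1}$ and negative at $u_{j+1}$. Hence all
coefficients in a nontrivial linear dependence of $u_1,u_2,u_3$ have the same sign,
and we may rescale so that $u_1+u_2+u_3=0$. Choose points $w_j$ with
$w_{j+1}-w_{j-1}=u_j$, and let $W$ be their convex hull. Every row belonging to
factor $j$ attains its maximum over $W$ at $w_j$.

Let $y+tW\subseteq P$ with $t>0$ maximal. The facets of factor $j$ that meet this
copy all contain $y+tw_j$. In a product, a set of facets has a common point as soon
as its members from each factor do. So all facets that meet the copy share a point
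$p$. Let $p'$ be an interior point of $P$. A small translation in the direction
$p'-p$ moves the copy into the interior of $P$, which contradicts the maximality of
$t$.
\end{proof}

This tells us exactly how far the $4$-polytopes of \cite{Zi,SZ} extend to odd
polygons.

\begin{cor}
A product of $r\ge2$ polygons has a realization whose graph is strictly preserved
by a projection to $\R^4$ if and only if $r_o\le1$, or $r_o=2$ and $r\le3$. \qed
\end{cor}

\section{Products of simplices and polygons}\label{sec:simplices}

Now let $\P$ be an arbitrary product of simplices and polygons. Let $\Q$ be the
product of its bipartite factors and its large simplices, and put $d'=\dim\Q$. In
view of Proposition~\ref{prop:assemble}, we look for certificates of large gain for
$\Q$. Segments always get the block $(y,y)$ and even polygons the block
$(y,y',\dots,y,y')$. The bipartite factors thus provide $a$ \emph{slots}, each of
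which adds $1$ to the depth when it is filled with a positive number.

\begin{lem}\label{lem:tight}
If \eqref{star} holds, then some diagram for $\Q$ has a certificate of gain $d'/2$
and loss $\gamma$ with $k+\gamma$ odd.
\end{lem}
\begin{proof}
Since $a\ge b$, we can assign $n-2$ slots to each large simplex $\Delta_n$. Take
variables $y_1,\dots,y_{2n-3}$. Fill the slots with those of even index, and give
the simplex those of odd index, with $y_1$ and $y_{2n-3}$ each used twice. The
depth $f$ of this group is at least $\rho-1$, where $\rho=\rho(y)\le n-1$. This
bound rises by one for each of $y_1$ and $y_{2n-3}$ that is positive.

We claim that $2\rho\le f+n-2$. For $\rho\le n-3$ this follows from $f\ge\rho-1$.
For $\rho=n-1$ both ends of $y$ are positive, so $f\ge n$. For $\rho=n-2$, either
an end is positive or all $n-2$ variables of even index are, and in both cases
$f\ge n-2$. So the identity is a certificate of loss $n-2$. Its gain $n-1$ is half
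the sum of $n$ and the number of slots used.

The remaining $a-b$ slots can be paired, as $d$ is even. As in the proof of
Theorem~\ref{thm:polygons}, a pair yields gain $1$, with loss $0$ if its slots
share a variable and loss $1$ if they do not. In total we have gain $d'/2$ with
loss $b$, and also with loss $b+1$ if $a>b$. By \eqref{star}, one of these losses
has the required parity.
\end{proof}

Without \eqref{star} we use a nonlinear certificate.

\begin{lem}\label{lem:slack}
Some diagram for $\Q$ has a certificate of gain $h=\lceil d'/2\rceil-1$ and loss
$\gamma$ with $k+\gamma$ odd.
\end{lem}
\begin{proof}
Let $V$ have one variable for each slot and one for each facet of a large simplex,
and let $G$ be the resulting diagram. If necessary, add a dummy variable, on which
$G$ does not depend, so that $\gamma=\dim V-h$ has the required parity. If $V=0$
there is nothing to prove. We first construct a homogeneous map $\psi$ on $V$ that
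vanishes only at the origin and satisfies
\begin{equation}\label{eq:supp}
    2\,|\supp\psi(x)|\ \le\ 2\dim V-\df(Gx).
\end{equation}
It suffices to do so for each slot, for the dummy variable, and for each large
simplex. For the first two the identity will do.

For a block $x\in\R^{n+1}$ of a simplex, take the coordinate
$(\min x)_+-(\min(-x))_+$. In addition, for each unordered partition $\{I,I'\}$ of
the indices into two nonempty sets, take the coordinate
\[
   \big(\min\nolimits_Ix-\max\nolimits_{I'}x\big)_+
   -\big(\min\nolimits_{I'}x-\max\nolimits_Ix\big)_+ .
\]
The first coordinate is nonzero exactly when $\df(x)=0$. The number of other nonzero
coordinates is one less than the number of distinct entries of $x$. So the map
vanishes only at $0$, and its support has size at most $n+1$. If $\df(x)>0$ and $x$
has $z$ zero entries, the support has size at most $n+1-\max\{z,1\}$, while
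$\df(x)\le z+1\le2\max\{z,1\}$. This proves \eqref{eq:supp}.

Put $R(x)=\lfloor(f(Gx)+\gamma)/2\rfloor$. Since $2h\le d'-1$, inequality
\eqref{eq:supp} gives $f(Gx)+f(-Gx)+2\gamma\ge2|\supp\psi(x)|+1$, and therefore
\begin{equation}\label{eq:R}
    R(x)+R(-x)\ \ge\ |\supp\psi(x)| .
\end{equation}
We need a nowhere vanishing continuous odd map $\phi$ on the unit sphere of $V$ with
$\rho(\phi)\le R$.

Choose $\eta>0$ smaller than the minimum of $\|\psi\|_\infty$ on the sphere, and put
\[
  \tilde\psi_i=\sign(\psi_i)\,(|\psi_i|-\eta)_+,\qquad
  w(x)=\#\{i:|\psi_i(x)|\ge\eta\}.
\]
Then $\tilde\psi(x)$ is nonzero and has at most $w(x)$ nonzero entries. The function
$w$ is even and upper semicontinuous. Since $2R-w$ is lower semicontinuous and
integer-valued, the sets $O=\{2R>w\}$ and $O'=\{2R\ge w\}$ are open. Let $\alpha$
and $\alpha'$ be nonnegative continuous functions that are positive exactly on $O$
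and on $O'$, respectively. Define the odd map
\[
   \phi(x)=\big(\,\alpha(x)-\alpha(-x),\ \
                  \alpha'(x)\,\alpha'(-x)\,\tilde\psi(x)\,\big).
\]
Suppose that the second part vanishes, say because $x\notin O'$. Then $x\notin O$,
and $-x\in O$ by \eqref{eq:R}, so the first coordinate is nonzero. Thus $\phi$
vanishes nowhere.

If the first coordinate is positive, then $x\in O$, and $\phi(x)$ has at most
$w(x)+1\le2R(x)$ nonzero entries. Otherwise all positive runs lie in the second
part, which is zero or has at most $w(x)\le2R(x)$ nonzero entries. In both cases
$\rho(\phi(x))\le R(x)$.
\end{proof}

These two certificates match the obstructions of Section~\ref{sec:frame}.

\begin{thm}\label{thm:main}
For every $k\ge0$ there is a number $q_0(k)$ such that the following holds for every
product $\P$ of polygons and simplices of dimension $d\ge2k+2$.
\begin{compactenum}[\rm(i)]
\item If $a+b>2k$, then $\pdim_k\P=\max\{q,1\}+2k+1$.
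\item If $a+b\le2k$, then $\pdim_k\P\ge\lceil d/2\rceil+k$. If moreover
$q\ge q_0(k)$, then
\[
  \pdim_k\P=\begin{cases}
      d/2+k & \text{if \eqref{star} holds},\\
      \lfloor d/2\rfloor+k+1 & \text{otherwise}.
  \end{cases}
\]
\end{compactenum}
\end{thm}
\begin{proof}
Part (i) follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}, together
with the Van Kampen--Flores theorem if $q=0$. The lower bounds in (ii) are
Proposition~\ref{prop:lower} and Corollary~\ref{cor:lower}, provided that
$q_0(k)\ge2k+1$.

For the upper bounds, note that $\P$ is the product of $\Q$ with $r'=(d-d')/2$ odd
polygons, and that $r'\ge q-2k$. Apply Proposition~\ref{prop:assemble} to the
certificate of Lemma~\ref{lem:tight} or Lemma~\ref{lem:slack}. For large $r'$ it
gives $\pdim_k\P\le d'+r'+k-h$. This equals $d/2+k$ for $h=d'/2$, and it equals
$\lfloor d/2\rfloor+k+1$ for $h=\lceil d'/2\rceil-1$. The losses and depth functions
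in the two lemmas depend only on $k$, $a$, and the dimensions of the large
simplices. As $a+b\le2k$, there are finitely many possibilities, so a single
threshold serves for all of them.
\end{proof}

For $a=0$, Corollary~\ref{cor:lower} and Proposition~\ref{prop:upper} also settle
the boundary case $b=2k$, whatever the number of factors.

\begin{cor}
If all $n_i\ge2$ and $2k\le\sum_i(n_i-2)$, then
$\pdim_k(\Delta_{n_1}\times\dots\times\Delta_{n_r})=r+2k+1$. \qed
\end{cor}

For a product of $r$ tetrahedra this covers all $k\le r/2$, whereas the range
$k\le\sum_i\lfloor\frac{n_i-2}2\rfloor$ of \cite{MPP,RS} contains only $k=0$. The
hypothesis $q\ge q_0(k)$ cannot be dropped from Theorem~\ref{thm:main}, as
Theorem~\ref{thm:graphs} shows. For products of polygons the formula is never off
by more than one. We do not know whether its error stays bounded for products of
many large simplices with $k$ close to $d/2$.

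\end{document}
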